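\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand\A{\mathcal A}
\newcommand\E{\mathcal E}
\newcommand\F{\mathcal F}
\newcommand\I{\mathcal I}
\newcommand\HH{\mathcal H}
\newcommand\OO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\fM{\mathfrak M}
\newcommand\PP{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\To{\longrightarrow}
\newcommand\sh[1]{\langle#1\rangle}
\newcommand\wt{\widetilde}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
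\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\title[K3-fibred partners of intersections of two cubics]{K3-fibred Fourier-Mukai partners of intersections of two cubic 4-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} \noindent
Let $X$ be any projective small resolution of the baselocus of a pencil of cubic fourfolds. We show that $X$ is derived equivalent, compatibly with the pencil, to a projective K3-fibred Calabi-Yau threefold if and only if the invariant Mukai lattice of the pencil contains a hyperbolic plane. If each singular member of the pencil has a single node, then a twisted equivalence exists if and only if this lattice represents zero. This generalises the equivalence found by Calabrese and Thomas for cubics containing a plane. We give an example with a Brauer class of order three, and another showing that the twisted statement fails for arbitrary singular members.
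\end{abstract}
\maketitle

\tableofcontents

\section{Statement of result}\label{statement}

We give a criterion for a resolved intersection of two cubic fourfolds to be derived equivalent to a K3-fibred Calabi-Yau 3-fold. Calabrese and Thomas \cite{CT} found such an equivalence, twisted by a Brauer class, for the generic pencil of cubics through a plane. Their proof relies on the quadric fibrations which the plane provides. Ours uses no special geometry of the cubics.\medskip

Let $X_0\subset\PP^5$ be a normal $(3,3)$ complete intersection with a projective small resolution
$$\pi\colon X\To X_0.$$
The cubics $H_t$ containing $X_0$ form a pencil $\HH\to\PP^1$ whose general member is smooth. Each member has a Kuznetsov component
$$\A_t=\big\langle\OO,\OO(1),\OO(2)\big\rangle^\perp\subset D(H_t).$$
The Mukai lattices $\Lambda_t$ of the smooth members form a variation of Hodge structure. Let $N$ be its lattice of monodromy invariant Hodge classes.

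By a \emph{dual fibration} for $X$ we mean
\begin{itemize}
\item a smooth proper 3-dimensional algebraic space $Y$ with $\omega_Y\cong\OO_Y$ and $H^1(\OO_Y)=0$,
\item a morphism $p\colon Y\to\PP^1$ whose general fibre is a K3 surface,
\item a Brauer class $\alpha$ on $Y$, and a Fourier-Mukai equivalence
$$D(Y,\alpha)\ \simeq\ D(X)$$
which is compatible with the pencil.
\end{itemize}
Compatibility means that, over a dense open set $U\subset\PP^1$, the kernel is the pullback to $Y_U\times X$ of a twisted complex on $Y_U\times_U\HH_U$ which induces equivalences $D(Y_t,\alpha)\simeq\A_t$.

\begin{thmA}
Let $X$ be a projective small resolution of a $(3,3)$ complete intersection.
\begin{enumerate}
\item $X$ has a dual fibration with $Y$ projective and $\alpha=1$ if and only if $N$ contains a hyperbolic plane.
\item Suppose that every singular member of the pencil is smooth away from one ordinary double point (ODP). Then $X$ has a dual fibration if and only if $N$ contains a nonzero isotropic vector.
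\end{enumerate}
Given a primitive isotropic $v\in N$, lying in a hyperbolic plane in case (1), we can arrange that $H^2(Y_t,\Z)\cong v^\perp/v$ for general $t$.
\end{thmA}

Part (1) asks nothing of the singular members, which may even be singular along curves.

The lattice conditions are easy to check. Suppose that $X_0$ contains a surface $\Sigma$, and that the saturation of $\langle h^2,\Sigma\rangle\subset H^4(H_t,\Z)$ has rank two and discriminant $d$. Then $N$ contains a hyperbolic plane if $d$ is not divisible by 4, by 9, or by an odd prime $\equiv2\bmod3$ \cite{AT}. It contains a nonzero isotropic vector if every prime $\equiv2\bmod3$ occurs in $d/2$ to an even power \cite{Hu}. The plane of \cite{CT} has $d=8$. Here is a case with $d=18$.

\begin{thmB}
Let $X$ be the blow up along $\Sigma$ of the intersection of two general cubics containing a generically projected sextic del Pezzo surface $\Sigma\subset\PP^5$. Then $X$ has $b_2=2$, $b_3=78$, and a dual fibration in K3 surfaces of degree 2 with $\alpha$ of order 3. The 3-folds $X$ and $Y$ are not birational.
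\end{thmB}

One would like part (2) to hold for all pencils, as part (1) does. It does not.

\begin{thmC}
There is a pencil of cubics containing a plane whose baselocus has a projective small resolution with no dual fibration, although $N$ contains nonzero isotropic vectors.
\end{thmC}

We do not treat crepant resolutions which contract divisors, such as the one in the second example of \cite{CT}.

\smallskip\noindent\textbf{Conventions.}
We work over $\C$, and $D(X)$ is the bounded derived category of coherent sheaves. A family of complexes is a relatively perfect complex, and its fibres are derived.

\section{Background}\label{back}

\subsection*{The short version}
The points of $Y$ should be stable objects of the categories $\A_t$. The difficulty is to find their limits at the singular members, and then to move those limits from $X_0$ to $X$.

We obtain the limits by writing every cubic as a linear section of one large Fermat cubic (Sections \ref{stab} and \ref{fibration}). We move them to $X$ by flattening a syzygy sheaf (Section \ref{equiv}). The result is a proper family of simple objects on $X$ with no maps between them, and this forces its base to be a smooth Fourier-Mukai partner.

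\subsection*{The longer version}
The first example of \cite{CT} is an instance of Kuznetsov's homological projective duality for quadrics. It has been revisited through duality for linear systems with baselocus \cite{CaTu}, Clifford double mirrors \cite{BL} and gauged linear sigma models \cite{KKSS}. These approaches start from an explicit presentation of the geometry.

For a \emph{single smooth} cubic, the analogue of Theorem A is due to Addington and Thomas \cite{AT} and Huybrechts \cite{Hu} generically, and to Bayer, Lahoz, Macr\`i, Nuer, Perry and Stellari \cite{BLMNPS} in general. The last paper also constructs relative moduli spaces for families of smooth cubics, but a pencil always has singular members. Bridgeland and Maciocia \cite{BrM} do handle singular fibres. They start from a 3-fold which is already fibred in K3 surfaces, whereas for us only the category $D(X)$ is.

We borrow several ideas. The smoothness argument of Section \ref{equiv} is that of \cite{BrM}, and the projectivity argument adapts the positivity lemma of Bayer and Macr\`i \cite{BM1}. The proof of Proposition \ref{nonempty} follows the deformation strategy of \cite{BLMNPS}.

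Gepner stability conditions on hypersurfaces were recently constructed by Wu \cite{Wu} and by Aravena, Liu and Tevelev \cite{ALT}. In particular, Wu passes from Fermat equations to their smooth linear sections. We quote the Fermat case, and prove the restriction statement in the form we need, for singular sections and in families.

\subsection{The Mukai lattice}
Let $H$ be a smooth cubic fourfold. Its Kuznetsov component $\A_H$ is a connected 2-Calabi-Yau category. Its Mukai lattice $\Lambda$ is even and unimodular, with pairing $(\ ,\ )=-\chi$ \cite{AT}.

For a line $\ell\subset H$, the projections $\lambda_1,\lambda_2$ of $\OO_\ell(1),\OO_\ell(2)$ span a copy of $A_2$, with $\lambda_i^2=2$ and $(\lambda_1,\lambda_2)=-1$. Its orthogonal is the primitive cohomology with the sign reversed. The Hodge classes in $A_2^\perp$ form a negative definite lattice with no vector of square $-2$ \cite{Vo}. Regarding $c_1$ as an integer, we have
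$$(\lambda_1,E)=c_1(E)+\rk E,\qquad(\lambda_2,E)=c_1(E).$$
We put
$$e(v)=\gcd\big(\rk v,\,c_1(v)\big)=\gcd\big((\lambda_1,v),(\lambda_2,v)\big).$$
On a singular cubic we define $\rk$ and $c_1\in\Q$ from the Hilbert polynomial, by the formulae which hold in the smooth case.

\subsection{Restriction to the baselocus}
Since $\pi$ is small, $\omega_X$ is trivial and $X_0$ has Gorenstein terminal singularities. These are isolated rational hypersurface singularities. So each of them is singular on just one member of the pencil, and the general member is smooth by Bertini. The singular locus of $H_t$ meets the ample divisor $X_0$ in a finite set, so it has dimension at most one.

\begin{lem}\label{restrict}
Let $E\in\A_t$ and $E'\in\A_{t'}$, with derived restrictions $F,F'$ to $X_0$. If $t\ne t'$ then $\RHom(F,F')=0$. If $t=t'$ there is an exact triangle
$$\RHom(E,E')\To\RHom(F,F')\To\RHom(E,E')[-1].$$
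\end{lem}

\begin{proof}
Let $i,i'$ be the inclusions of $H_t,H_{t'}$ in $\PP^5$. Then $i'_*E'$ lies in $\langle\OO(-3),\OO(-2),\OO(-1)\rangle$, so Serre duality on $H_t$ gives $\RHom(E,i^*i'_*E')=0$. If $t\ne t'$ this is $\RHom(F,F')$, by base change.

If $t=t'$, the triangle $E'(-3)[1]\to i^*i_*E'\to E'$ now shows that $\RHom(E,E'(-3))\cong\RHom(E,E')[-2]$. Apply $\RHom(E,-)$ to the triangle $E'(-3)\to E'\to F'$.
\end{proof}

\subsection{Matrix factorisations}\label{mf}
It is convenient to give linear forms degree 2. For a cubic form $f$, let $\MF(f)$ be the homotopy category of finitely generated free graded modules with an endomorphism $d$ of degree 3 satisfying $d^2=f$. The even and odd parts are the two terms of a graded matrix factorisation in the usual sense.

Write $\sh1$ for the shift of grading. Then $[1]=\sh3$, and the usual twist is $\sh2$. The groups
$$H^i(G,G')=\Hom(G,G'\sh i)$$
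are the cohomology of a complex whose differential has degree 3.

For any nonzero cubic $f$ in $n\ge4$ variables, Orlov \cite{Or} identifies $\MF(f)$ with $\langle\OO,\dots,\OO(n-4)\rangle^\perp\subset D(\{f=0\})$. In one direction we send a complex $E$ to a high syzygy of $\bigoplus_{m\ge1}R\Gamma(E(m))$. In the other we take the complete resolution defined by a factorisation, divide by the subcomplex generated in degrees $\le0$, and sheafify.

Both recipes work over an affine base and commute with passing to fibres. So, locally on the base, we can trade families of complexes for families of factorisations without changing their fibres.

\section{Stability on singular cubics}\label{stab}

Let $\Phi$ be the Fermat cubic form on $W=\C^n$, and put $\zeta=e^{i\pi/3}$.

\begin{thm}[{\cite[Proposition 5.1]{Wu}; see also \cite{ALT}}]\label{fermat}
For arbitrarily large $n$ there is a numerical stability condition $(Z,\cP)$ on $\MF(\Phi)$, with the support property and a mass-Hom bound, such that $\sh1$ raises phases by $1/3$ and multiplies $Z$ by $\zeta$.
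\end{thm}

The mass-Hom bound says that, for fixed $G$, $\dim\Hom(G,G')$ is at most a constant times the mass of $G'$. By \cite[Theorem 2.35 and Proposition 2.41]{HLR}, it implies that the semistable objects of given phase and central charge form an open substack $\fM$ of finite type in the stack of all objects, with a proper good moduli space. We use three general properties of such a stack \cite{AHLH,AHR}.
\begin{enumerate}
\item[(M1)] A family over a punctured curve extends over the puncture, after a finite base change.
\item[(M2)] In a family over a curve, a subobject of the generic fibre, of the same phase, extends to a family of subobjects. This is $\Theta$-reductivity.
\item[(M3)] \'Etale locally on the good moduli space, near a polystable object $\bigoplus G_i^{m_i}$, the stack is $[\Spec R/\prod GL_{m_i}]$.
\end{enumerate}

Fix such an $n\ge68$, and linear forms $l_1,\dots,l_{56}$ on $V=\C^6$ whose cubes are a basis of the cubic forms. The cubic $f=\sum a_i^3l_i^3$ is the restriction of $\Phi$ along the embedding
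$$\iota\colon V\to W,\qquad x\mapsto\big(a_1l_1(x),\dots,a_{56}l_{56}(x),\,x,\,-x,\,0,\dots,0\big).$$
So every family of cubic fourfolds is, locally and after a finite flat base change, a family of linear sections of $\Phi$.

For the moment let $\iota\colon V\hookrightarrow W$ be any subspace, and $f=\Phi|_V$. Choose coordinates $(x,y)$ with $V=\{y=0\}$, and write $\Phi=f(x)+\sum y_jq_j$. Introduce variables $z_j$ of degree 4. Tensoring with the Koszul factorisation of $\sum y_j(q_j+z_j)$ is an equivalence
\begin{equation}\label{knorrer}
\MF(f)\ \simeq\ \MF\Big(\Phi+\sum y_jz_j\Big).
\end{equation}
This is Kn\"orrer periodicity, which also holds over a smooth base \cite{Hi}. Setting $z=0$ gives the pushforward $\iota_*\colon\MF(f)\to\MF(\Phi)$. It takes minimal factorisations to minimal ones, so it kills no nonzero object.

\begin{lem}\label{lift}\ 
\begin{enumerate}
\item If $H^i(\iota_*E,\iota_*E')=0$ for $i<0$, then $\Hom(E,E')\cong\Hom(\iota_*E,\iota_*E')$.
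\item Suppose that $H^i(G,G)=0$ for $i<0$. Then $G$ is in the image of $\iota_*$ if and only if every $y_j$ vanishes in $H^2(G,G)$.
\item Let $G$ be a family of semistable objects of one phase over a smooth curve, along which $\iota$ may vary. If all but finitely many fibres are in the image of $\iota_*$, then locally $G$ is the pushforward of a family.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Compute morphisms on the right of \eqref{knorrer}, and filter by powers of $z$. The filtration is finite in each degree. The $m$th graded piece contributes copies of $H^{i-4m}(\iota_*E,\iota_*E')$ in degree $i$. For $m\ge1$ these vanish when $i=0$ and $i=3$, which gives the claim.

(2) We need to extend the differential $d$ of $G$ to $\sum d_az^a$, with square $\Phi+\sum y_jz_j$. The linear terms are null-homotopies of the $y_j$. The obstruction to choosing $d_a$ with $|a|\ge2$ lies in $H^{6-4|a|}(G,G)=0$. The sum is finite because $d_a$ has degree $3-4|a|$. (The $d_a$ are the higher homotopies of Shamash and Eisenbud.)

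(3) The groups $H^i(G_s,G_s)$ vanish for $i<0$, since $\sh1$ raises phases. By base change, the modules $H^i(G,G)$ on the curve vanish for $i<0$, and $H^2(G,G)$ is torsion-free. The section $y_j$ of $H^2(G,G)$ vanishes at almost all points, so it is zero. Now the proof of (2) works over the curve.
\end{proof}

\begin{lem}\label{induce}
The categories $\cP_f(\phi)=\{E:\iota_*E\in\cP(\phi)\}$ form a slicing of $\MF(f)$. The functor $\iota_*$ identifies $\cP_f(\phi)$ with a full subcategory of $\cP(\phi)$ which is closed under subobjects and quotients.
\end{lem}

\begin{proof}
Full faithfulness, and the vanishing of maps from higher to lower phase, follow from Lemma \ref{lift}(1).

Consider a triangle $A\to\iota_*E\to B$ with $A\in\cP(\phi)$ and $B\in\cP(\le\phi)$. As $H^{-1}(A,B)=0$, the map $H^2(A,A)\to H^2(A,\iota_*E)$ is injective. So each $y_j$ vanishes on $A$, because it does on $\iota_*E$. By Lemma \ref{lift}, both $A$ and the map $A\to\iota_*E$ lift to $\MF(f)$, and hence so does the triangle. This proves the claim about subobjects and quotients, and by induction it lifts Harder-Narasimhan filtrations.
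\end{proof}

Let $k$ be the Koszul factorisation representing the residue field. It is preserved by $\iota_*$. For $V=0$ the category $\MF(f)$ is that of graded vector spaces, where $k$ is semistable for every slicing. So $k$ is semistable for every $V$. Rotating and rescaling, we arrange that it has phase 0 and $Z(k)=27$.

From now on $V=\C^6$ and $f\ne0$. We write $\sigma=(Z,\cP)$ also for the data induced on $\A_H=\MF(f)$. Let $b_j(E)=\dim\Hom(E,k\sh j)$ be the number of generators of degree $-j$ in the minimal model of $E$.

\begin{prop}\label{gepner}\ 
\begin{enumerate}
\item $Z$ is an injective $\R$-linear function of $(\rk,c_1)$, the same for all cubics.
\item If $E\in\cP(\phi)$ then $b_j(E)=0$ unless $\phi\le j/3\le\phi+2$. Moreover $27\sum b_j(E)\le64|Z(E)|$.
\item $\sigma$ depends only on the hypersurface $H$, and not on $\iota$ or $f$.
\end{enumerate}
\end{prop}

\begin{proof}
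Tensor $E$ with the Koszul complex on the six variables. The result is $\bigoplus k\sh j^{b_j}$. It is also an iterated extension of $\binom6i$ copies of $E\sh i$ for $0\le i\le6$. Comparing phases and masses gives (2), since mass is subadditive in triangles \cite{Ik}. Comparing central charges, and using $(1+\zeta)^6=-27$, gives
\begin{equation}\label{charge}
Z(E)=-\sum b_j(E)\,\zeta^j.
\end{equation}

The sum in \eqref{charge} is the value of $(1-q)^6\sum_{m\ge1}\chi(E(m))q^m$ at $q=\zeta^{-2}$. The Hilbert polynomial of $E$ has degree at most 4 and vanishes at $0,-1,-2$, so it is determined by $\rk$ and $c_1$. Hence $Z$ is a universal linear function of these. Its image is stable under $\zeta$, so it is injective. This proves (1).

For (3), we first claim that any nonzero $A\in\cP(\psi)$ has $b_j(A)\ne0$ for some $j$ with $j/3<\psi+1$. By \eqref{charge}, $\sum b_j\zeta^j$ has argument $\pi(\psi+1)$. If the claim failed, then by (2) only $j/3=\psi+1$ and $j/3=\psi+2$ could occur. But a minimal differential between generators in two degrees which differ by 3 has square zero, whereas $f\ne0$.

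Now let $\cP,\cP'$ come from two choices. They have the same central charge, and $k\sh j$ has phase $j/3$ for both. Take $E\in\cP(\phi)$, and let $A\in\cP'(\psi)$ be its last Harder-Narasimhan factor for $\cP'$. For $j/3<\psi+1$ the map $\Hom(A,k\sh j)\to\Hom(E,k\sh j)$ is injective, so the claim gives $\phi<\psi+1$.

Thus $\cP(\phi)\subset\cP'(>\phi-1)$ for all $\phi$, and the same holds with the roles exchanged. Together these give $\cP(\phi)\subset\cP'(\phi-1,\phi+1)$. Two slicings with the same central charge which are this close are equal \cite[Section 2.2]{LMPSZ}.
\end{proof}

\begin{prop}\label{families}
In any family of cubic fourfolds over a base of finite type, the semistable objects of given phase and central charge are open and bounded. A family of them over a punctured curve extends, after a finite base change, whenever the family of cubics does.
\end{prop}

\begin{proof}
Boundedness is Proposition \ref{gepner}(2). For the other two claims, Proposition \ref{gepner}(3) lets us pass to a finite flat cover on which $\iota$ is defined. Openness then follows from that of $\fM$. To extend a family, push it forward, apply (M1), and lift the result by Lemma \ref{lift}(3).
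\end{proof}

\section{The K3 fibration}\label{fibration}

In this section $\HH\to T$ is any family of cubic fourfolds over a smooth connected curve, with smooth general member. Let $v$ be an invariant primitive isotropic Hodge class. Since $v\notin A_2^\perp$, we can fix $\phi$ with $Z(v)\in\R_{>0}\,e^{i\pi\phi}$.

A \emph{weight} at $t\in T$ is an additive function $w\colon D(H_s)\to\Z$, defined for all $s$ near $t$ and locally constant in families, such that $w(v)=1$.

Weights can be made in two ways. We can take the Euler pairing with a perfect complex on $\HH$, defined over an \'etale neighbourhood of $t$. Or we can extend a topological K-class on $H_t$ to a neighbourhood $\Omega\subset\PP^5$ which retracts onto it, and pair it with the compactly supported class that a complex on $H_s$ defines on $\Omega$. If $H_t$ is smooth, the second method always yields a weight, because $\Lambda_t$ is unimodular.

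\begin{prop}\label{moduli}
Suppose that the very general member carries semistable objects of class $v$, and that they are all stable. Suppose also that there is a weight at every singular member. Then there is an integral 3-dimensional algebraic space $Y_0$, proper over $T$, with a twisted family of objects $E_y\in\cP(\phi)$ on the members of $\HH$ such that
$$\Hom(E_y,E_{y'})=\begin{cases}\C&y=y',\\0&y\ne y',\end{cases}$$
for $y,y'$ in the same fibre. Over a dense open set $T^\circ$, it is a smooth family $Y^\circ$ of K3 surfaces, the $E_y$ have class $v$, and they induce equivalences $D(Y^\circ_t,\alpha)\simeq\A_t$.
\end{prop}

\begin{proof}
Simple complexes without negative self-Exts on the fibres of $\HH\to T$ form an algebraic space with a twisted universal family \cite{Li}. By Proposition \ref{families}, those in $\cP(\phi)$ with central charge $Z(v)$ form an open subspace $\mathcal S$ of finite type. Their subobjects in $\cP(\phi)$ are bounded too. So the set of smooth members carrying a strictly semistable object of class $v$ is constructible, and hence finite. Remove these and the singular members to get $T^\circ$.

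Let $Y^\circ\subset\mathcal S$ be the space of objects of class $v$ over $T^\circ$. It is proper over $T^\circ$ by Proposition \ref{families} and stability. It is smooth of relative dimension 2, by Mukai's theorem in families \cite[Theorem 31.1]{BLMNPS}. We now apply the usual argument \cite[Section 32]{BLMNPS}. A connected component $S$ of a fibre gives a fully faithful functor $D(S,\alpha)\to\A_t$, which is an equivalence because $\A_t$ is connected and Calabi-Yau. It follows that $S$ is the whole fibre, and is a K3 surface with $H^2(S,\Z)\cong v^\perp/v$.

Let $\overline Y$ be the closure of $Y^\circ$ in $\mathcal S$. For each $t\notin T^\circ$ choose a weight $w$, and put
\begin{equation}\label{theta}
\theta_t(A)=w(A)-\frac{|Z(A)|}{|Z(v)|}\qquad\text{for }A\in\cP(\phi).
\end{equation}
This vanishes on the objects of $\overline Y_t$. On their nonzero proper subobjects it is never an integer, so never zero. Following King \cite{Ki}, call an object with $\theta_t=0$ \emph{$\theta$-stable} if $\theta_t<0$ on all its nonzero proper subobjects. Any nonzero map between two such objects is an isomorphism.

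The locus in $\overline Y_t$ which is not $\theta$-stable is constructible. It is closed under specialisation, because a family of subobjects with $\theta_t>0$ extends by (M2), Lemma \ref{induce} and Lemma \ref{lift}(3). Remove these loci to get $Y_0$.

Given two families in $Y_0$ over a pointed curve, an isomorphism away from the point can be rescaled to give a nonzero map between their special fibres. So $Y_0$ is separated.

For properness it is enough to find a limit for a punctured curve in $Y^\circ$ which approaches some $t\notin T^\circ$. Proposition \ref{families} gives a semistable limit. Let $E_i$ be its stable factors, with multiplicities $m_i$. Work in the chart $[\Spec R/K]$ of (M3) at $\bigoplus\iota_*E_i^{m_i}$, where $K=\prod GL_{m_i}$. The rational character $\prod\det^{\theta_t(E_i)}$ of $K$ is trivial on scalars.

The general point of our curve is a stable object, so it has a closed orbit with scalar stabiliser. It is therefore GIT-semistable for this character. The GIT quotient is projective over $\Spec R^K$, so after a finite base change the curve has a GIT-semistable limit $G$, with the same stable factors as before.

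A subobject $A\subset G$ defines a one-parameter subgroup of $K$, on which the character has weight $\theta_t(A)$. With the appropriate sign convention, the Hilbert-Mumford criterion gives $\theta_t(A)\le0$. By Lemma \ref{lift}(3) the new family lifts to $\HH$. Its limit is $\theta$-stable, so it lies in $Y_0$.
\end{proof}

The next two results deal with the first hypothesis of Proposition \ref{moduli}. In both, $H$ is a smooth cubic and $v$ is a primitive isotropic Hodge class.

\begin{lem}\label{walls}
Suppose that some object of class $v$ is strictly semistable, and put $e=e(v)$. Then $e>1$ and there is a Hodge class of square $-2$. Moreover there is a nonzero $u\in A_2^\perp\otimes\Q$, with $eu$ an integral Hodge class, such that $u^2\ge-2$ and $|(u,v)|\le e$.
\end{lem}

\begin{proof}
Since $v^2=0$, some stable factor has a class $a$ with $(a,v)\le0$. By Proposition \ref{gepner}(1) we have $a=cv+u$, with $c\in\frac1e\Z\cap(0,1)$ and $u\perp A_2$. Primitivity of $v$ gives $u\ne0$. Then
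$$-2\le a^2=u^2+2c\,(u,v),$$
where $u^2<0$ and $(u,v)=(a,v)\le0$. All the claims follow.
\end{proof}

\begin{prop}\label{nonempty}
There is a semistable object of class $v$ in $\A_H$.
\end{prop}

\begin{proof}
Stable objects have square at least $-2$ and $Z$ is discrete, so $\sigma$ has the support property. Its central charge spans the positive plane $A_2\otimes\R$, which is orthogonal to no Hodge class of square $-2$.

First let $H$ be very general of discriminant 18. Its Hodge classes form the lattice $A_2\oplus\langle-6\rangle$. This has a primitive isotropic vector $v_0$, but no vector of square $-2$, as one sees modulo 3. By \cite[Theorem 29.2]{BLMNPS} there is a simple object of class $v_0$ with no negative self-Exts. In a K3 category without spherical objects, such an object is stable for every stability condition \cite{HMS}. By Lemma \ref{walls}, no object of class $v_0$ is strictly semistable.

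The Fermat cubic fourfold $H'$ lies in every Hassett divisor \cite{YY}. Apply Proposition \ref{moduli} to a curve of smooth cubics of discriminant 18 through $H'$ and a very general point. The reduced fibre over $H'$ is a proper surface inside the smooth 2-dimensional space of simple objects of class $v_0$. So a component $S$ of it is smooth, and gives an equivalence $D(S,\alpha)\simeq\A_{H'}$ with a twisted K3 surface.

The skyscraper sheaves of $S$ are $\theta$-stable, so they are stable for a small deformation of $\sigma$ with central charge $Z+i\epsilon e^{i\pi\phi}\theta$. Here $\theta$ is extended linearly, and is zero if $H'$ lies over $T^\circ$. Hence this deformation, and with it $\sigma$, lies in the distinguished component $\Stab^\dagger(S,\alpha)$ \cite{Br,HMS}.

For a generic stability condition in that component, every primitive Hodge class of square at least $-2$ is represented by a stable object \cite[Theorem 2.15]{BM2}. Take one close to $\sigma$. It follows that every primitive isotropic Hodge class on $H'$ is represented by a simple $\sigma$-semistable object.

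Now let $(H,v)$ be arbitrary. The class $v$ determines a labelling of $H$ of some discriminant, and the labelled cubics of given discriminant form an irreducible family \cite{Ha}. So $H$ and $H'$ lie on an irreducible curve of smooth cubics along which $v$ is an invariant Hodge class. The simple semistable object on $H'$ deforms along this curve \cite[Theorem 31.1]{BLMNPS}. By Proposition \ref{families} its general deformation is semistable, and has a semistable limit on $H$.
\end{proof}

\section{The equivalence}\label{equiv}

We return to the pencil. Suppose for now that $v$ satisfies the hypotheses of Proposition \ref{moduli}; we arrange this in Section \ref{choose}.

Restrict the family $E_y$ to the baselocus, to get a twisted family $\F$ of complexes $F_y$ on $X_0$. By Lemma \ref{restrict}, for all $y,y'\in Y_0$ we have
\begin{equation}\label{ortho}
\Ext^{<0}(F_y,F_{y'})=0,\qquad\dim\Hom(F_y,F_{y'})=\delta_{yy'}.
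\end{equation}
If $y\in Y^\circ$, then $F_y$ is perfect and $\RHom(F_y,F_{y'})=0$ for all $y'\ne y$. The other $F_y$ need not be perfect, so we cannot simply pull them back to $X$.

\subsection{Passing to the resolution}

\begin{prop}\label{flatten}
There is a proper birational morphism $Y\to Y_0$, $y\mapsto\bar y$, with $Y$ integral, which is an isomorphism over $Y^\circ$. There is a twisted family $\wt\F$ of complexes $\wt F_y$ on $X$, parametrised by $Y$, which extends the pullback of $\F|_{Y^\circ}$. It satisfies $R\pi_*\wt F_y\cong F_{\bar y}$, and \eqref{ortho} holds for the $\wt F_y$.
\end{prop}

\begin{proof}
Fix $m\gg0$. On an affine \'etale chart $U\to Y_0$ which trivialises the twist, resolve $\F$ by a bounded above complex $P^\bullet$ of vector bundles on $U\times X_0$. Put
$$G=\operatorname{coker}\big(P^{-m-1}\to P^{-m}\big).$$
This is flat over $U$, with torsion-free fibres. It is a subbundle of $P^{-m+1}$ over the smooth locus of $X_0$, and also over the preimage $U^\circ$ of $Y^\circ$.

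So the sheaf $\pi^*G$ on $U\times X$ is flat over $U^\circ$, where it defines a section of its own relative Quot scheme. Let $\wt U$ be the closure of this section, and $\wt G$ the universal quotient on $\wt U\times X$. This is the flattening of Raynaud and Gruson. It is the universal modification of $U$ on which $\pi^*G$, modulo sections supported away from $U^\circ$, becomes flat.

Another resolution changes $G$ locally by free summands only. So the $\wt U$ glue to give $Y$. The sheaf $\wt G$ is the image of $\pi^*P^{-m}\to\pi^*P^{-m+1}$. Hence the complexes
$$\wt\F=\big[\,\wt G\to\pi^*P^{-m+1}\to\pi^*P^{-m+2}\to\cdots\big]$$
represent the truncation $\tau_{>-m}$ of the derived pullback of $\F$, and they glue as well. Their terms are flat over $\wt U$, so they form a family.

We claim that $R\pi_*\wt G_y=G_{\bar y}$. Locally over $X_0$, the sheaf $\wt G_y$ is a quotient of a trivial bundle. The fibres of $\pi$ have dimension at most one and $R^1\pi_*\OO_X=0$, so the higher direct images of $\wt G_y$ vanish. Thus the Hilbert polynomial of $\pi_*\wt G_y$ is locally constant in $y$, and equals that of $G_{\bar y}$. The map $G_{\bar y}\to\pi_*\wt G_y$ is generically an isomorphism and has torsion-free source. So it is injective, and hence an isomorphism. It follows that $R\pi_*\wt F_y\cong F_{\bar y}$.

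Let $C$ be the cone of $L\pi^*F_{\bar y}\to\wt F_y$. It is also the cone of $L\pi^*G_{\bar y}[m]\to\wt G_y[m]$. So $R\pi_*C=0$, it lies in degrees $\le-m-1$, and
$$\HH^{-m-1}(C)=\ker\big(\pi^*G_{\bar y}\to\wt G_y\big).$$
Since $\pi$ is crepant, $\pi^!P=\pi^*P$ for any vector bundle $P$, and therefore $\RHom(C,\pi^*P)=0$. For $i\le0$ this gives
$$\Ext^i(C,\wt F_{y'})=\Ext^i(C,\wt G_{y'}[m])=0.$$
Consequently
$$\Ext^i(\wt F_y,\wt F_{y'})\To\Ext^i(L\pi^*F_{\bar y},\wt F_{y'})=\Ext^i(F_{\bar y},F_{\bar y'})$$
is injective for $i\le0$.

By \eqref{ortho}, it only remains to consider a nonzero map $\wt F_y\to\wt F_{y'}$ with $\bar y=\bar y'$. In that case the canonical map $L\pi^*F_{\bar y}\to\wt F_{y'}$ factors through $\wt F_y$, so the composition
$$C[-1]\To L\pi^*F_{\bar y}\To\wt G_{y'}[m]$$
is zero. Taking cohomology in degree $-m$ shows that $\pi^*G_{\bar y}\to\wt G_{y'}$ factors through $\wt G_y$. These two quotients have the same Hilbert polynomial, so they coincide and $y=y'$.
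\end{proof}

\subsection{Smoothness}

\begin{prop}\label{smooth}
The space $Y$ and the kernel $\wt\F$ form a dual fibration for $X$.
\end{prop}

\begin{proof}
Consider the twisted perfect complex on $Y\times Y$ with fibres $\RHom(\wt F_y,\wt F_{y'})$. Off the diagonal these lie in degrees 1 and 2, by Proposition \ref{flatten} and Serre duality. So there the complex is locally a map of vector bundles. It is acyclic if $y$ or $y'$ lies in $Y^\circ$.

Its support off the diagonal is thus locally the zero locus of a determinant, but is contained in the 4-dimensional set $(Y\setminus Y^\circ)^2$. As $Y\times Y$ is integral of dimension 6, this support is empty. So
\begin{equation}\label{allext}
\RHom(\wt F_y,\wt F_{y'})=0\qquad\text{for }y\ne y'.
\end{equation}

The classifying map from $Y$ to the space $\Spl$ of simple complexes on $X$ is injective. So the map from the complete local ring of $\Spl$ at $\wt F_y$ to $\widehat\OO_{Y,y}$ is finite, and its image $R$ has dimension 3. Take $\RHom$ from $\wt F_y$ to the universal family over $R$, and represent it by a minimal free complex
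$$Q^0\to Q^1\to Q^2\to Q^3,\qquad Q^3\cong R.$$
By \eqref{allext} its cohomology has finite length. The linear part of its last differential is Serre dual to the inclusion of the tangent space of $R$ in $\Ext^1(\wt F_y,\wt F_y)$. Hence $H^3(Q)=\C$.

We now use the intersection theorem, in the form given in \cite[Theorem 4.3]{BrM}. If a local $\C$-algebra of dimension $n$ carries a finite free complex of length $n$, with cohomology of finite length and top cohomology $\C$, then it is regular and the complex resolves $\C$.

So $R$ is regular and $\dim\Ext^1(\wt F_y,\wt F_y)=3$. Therefore $\Spl$ is smooth of dimension 3 along the image of $Y$. By Zariski's main theorem the injection $Y\to\Spl$ is an open immersion, and $Y$ is smooth.

Let $\Psi\colon D(Y,\alpha)\to D(X)$ be the functor with kernel $\wt\F$, and $\Psi^L$ its left adjoint. The object $\Psi^L\Psi\OO_y$ is supported at $y$, where it is dual to $Q$. So the counit $\Psi^L\Psi\OO_y\to\OO_y$ is an isomorphism for all $y$, and $\Psi$ is fully faithful. Since $D(X)$ is indecomposable and Calabi-Yau, $\Psi$ is an equivalence.

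The kernels of the two adjoints of $\Psi$ differ by $\omega_Y$, and both invert $\wt\F$. So $\omega_Y\cong\OO_Y$. Then $R^1p_*\OO_Y=R^1p_*\omega_Y$ is torsion-free, by Koll\'ar's theorem applied to a projective model. It vanishes generically, so it is zero, and $H^1(\OO_Y)=0$. Compatibility with the pencil holds by construction.
\end{proof}

The baselocus $X_0$ contains a line $\ell$, because the generic $(3,3)$ complete intersection does. The groups $\RHom(\OO_\ell(i),E_y)$ form twisted perfect complexes on $Y^\circ$ of rank $-(\lambda_i,v)$. Their determinants trivialise the corresponding powers of $\alpha$. As $Y$ is smooth, $\Br(Y)\to\Br(Y^\circ)$ is injective, so
\begin{equation}\label{order}
\alpha^{e(v)}=1.
\end{equation}

\subsection{Choosing the Mukai vector}\label{choose}

\begin{lem}\label{transvect}
Let $v\in N$ be primitive and isotropic. We can replace $v$ by its image under an automorphism of the polarised variation of Hodge structure $\Lambda_t$, so as to achieve either of the following.
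\begin{enumerate}
\item If $v$ lies in a hyperbolic plane in $N$, then $e(v)=1$.
\item The number $e=e(v)$ is unchanged, and $|(u,v)|>e$ for all nonzero $u\in\frac1e(N\cap A_2^\perp)$ with $u^2\ge-2$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose an isotropic $v^*\in N$ with $\mu=(v,v^*)\ne0$, and with $\mu=1$ in case (1). Let $L\ne0$ be the orthogonal of $v$ and $v^*$ in $N$. For $x\in L$, the Eichler transvection defined by $v^*$ and $x$ is an isometry of $\Lambda_t$ which fixes $N^\perp$. It sends $v$ to
$$v_x=v+\mu x-\tfrac12\mu x^2\,v^*.$$

The $v_x$ span $N_\Q$, so the polynomials $q_i(x)=(\lambda_i,v_x)$ are linearly independent. They do not both vanish at 0. So for $x$ in a Zariski open set, $q_1(kx)$ and $q_2(kx)$ are linearly independent polynomials in $k$, of degree at most 2.

These have no common rational root, since $N\cap A_2^\perp$ is definite. So they are coprime, and the ideal they generate in $\Z[k]$ contains an integer $r\ne0$. Then $e(v_{kx})$ divides $r$, and depends only on $k$ modulo $r$.

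In case (2) there are finitely many $u$. None is a multiple of $v^*$, so for general $x$ each $(u,v_{kx})$ is a nonconstant polynomial in $k$. Take $k$ to be a large multiple of $r$.

In case (1), write $\lambda_i=r_iv+s_iv^*+l_i$ with $l_i\in L$, so that
$$q_i(x)=s_i+(l_i,x)-\tfrac12r_ix^2.$$
Modulo a prime dividing $e(v)=\gcd(s_1,s_2)$ we have $l_i^2/2\equiv1$ and $(l_1,l_2)\equiv-1$. Hence $q_1(l_2)-q_1(-l_1)\equiv1$, and $q_1$ does not vanish identically modulo that prime.

By the Chinese remainder theorem, we can choose $x$ in our open set with $q_1(x)$ prime to $e(v)$. Each prime factor of $r$ then fails to divide $e(v_{kx})$ for either $k=0$ or $k=1$. A second use of the Chinese remainder theorem gives $k$ with $e(v_{kx})=1$.
\end{proof}

\begin{proof}[Proof of Theorem A, apart from projectivity]
In a dual fibration, the class of a point of $Y_t$ gives an isotropic vector in $N$. If $\alpha=1$, it spans a hyperbolic plane together with the class of $\OO_{Y_t}$. So the conditions are necessary. For sufficiency we check the hypotheses of Proposition \ref{moduli}, and apply Proposition \ref{smooth}. Semistable objects exist by Proposition \ref{nonempty}.

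(1) Arrange that $e(v)=1$. By Lemma \ref{walls}, no smooth member carries a strictly semistable object of class $v$. A singular member $H_t$ has a singular locus of dimension at most one, so its general section by a $\PP^3$ is a smooth cubic surface. Choose a line on this surface. It deforms to a family of lines $\ell_s$ in the smooth loci of the nearby members. A suitable integral combination of $\OO_{\ell_s}(1)$ and $\OO_{\ell_s}(2)$ gives a weight, because $e(v)=1$. Finally $\alpha=1$ by \eqref{order}.

(2) The monodromy group is generated by reflections in vanishing cycles $\delta\in A_2^\perp$, with $\delta^2=-2$. It preserves the lattice of Hodge classes of the very general member. If one of these reflections moved such a class, then $\delta$ would itself be a Hodge class, which is impossible. So that lattice is $N$. By Lemmas \ref{walls} and \ref{transvect}(2), we may assume that the very general member carries no strictly semistable object of class $v$.

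Up to homotopy, a singular member $H_t$ is a nearby member $H_s$ with a cell attached along the vanishing sphere $\delta$. The obstruction to extending a class $w\in\Lambda_s$ over this cell lies in $\wt K^0(S^4)=\Z$, and is $\pm(w,\delta)$. So we need a class $w\in\delta^\perp$ with $(w,v)=-1$.

If there is none, then by unimodularity $v=a\delta+\nu b$ for some prime $\nu$, some $a\in\Z$ and some $b\in\Lambda_s$. Then
$$0=\tfrac12v^2=-a^2+a\nu(\delta,b)+\tfrac12\nu^2b^2.$$
As $b^2$ is even, $\nu$ divides $a$. This contradicts the primitivity of $v$.
\end{proof}

\subsection{Projectivity}

\begin{prop}
In case (1) of Theorem A, the space $Y$ constructed above is projective.
\end{prop}

\begin{proof}
Rotate $\sigma$ so that $\phi=1$. Let $\E$ be the family of the $E_{\bar y}$ over $Y$, which is now untwisted. For a smooth complete curve $C$ mapping nontrivially to a fibre $Y_t$, and a line bundle $L$ of large degree on it, put
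$$A=R\Gamma(C,\E\otimes L)\in\A_t.$$
The fibres of $\E$ lie in the heart $\cP(0,1]$, which is noetherian because $Z$ is discrete. So $A\in\cP(0,1]$, by \cite{AP} and \cite[Section 5]{BLMNPS}. We define three $\Q$-line bundles on $Y$.

By Proposition \ref{gepner}(1), a positive multiple of $\im Z$ is given by pairing with a class in $K(\PP^5)$. The determinant of cohomology of this class is a line bundle $L_1$. Its degree on $C$ is a positive multiple of $\im Z(A)\ge0$.

Let $t\notin T^\circ$. On nearby smooth members our weight is a linear function of $\rk$ and $c_1$, so it is given by a class $\xi\in K(\PP^5)_\Q$. The function \eqref{theta} is then the pairing with $w-\xi$. The determinant of cohomology of $\xi-w$ is defined over an \'etale neighbourhood of $t$, and is numerically trivial on the smooth fibres there. Those are K3 surfaces, so near $t$ it is equivalent to a $\Q$-divisor supported on $Y_t$.

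Let $L_2$ be the sum of these divisors over all $t\notin T^\circ$. If $A\in\cP(1)$ then $L_2\cdot C=-\theta_t(A)$, where we put $\theta_t=0$ for $t\in T^\circ$.

Let $L_3$ be the determinant of cohomology of $\wt\F[-m]$, twisted by a sufficiently ample line bundle on $X$. On the fibres of $Y\to Y_0$ it is the Pl\"ucker bundle of the Quot scheme, so it is ample there.

We claim that $(L_1\cdot C,\,L_2\cdot C,\,L_3\cdot C)$ is lexicographically positive. This is clear if $C$ is contracted in $Y_0$. Suppose that it is not, and that $L_1\cdot C=0$. Then $A$ is a nonzero object of $\cP(1)$.

For a stable $S\in\cP(1)$ we have $\Hom(S,A)=H^0(C,\mathcal V_S\otimes L)$. Here $\mathcal V_S$ is a vector bundle whose fibre at $c$ injects into $\Hom(S,\E_c)$. Only finitely many $S$ occur in $A$. So for a large enough finite set of points $c$, the evaluation map $A\to\bigoplus\E_c$ is injective.

Hence $\theta_t(A)\le0$, with equality only if $A$ contains some $\E_c$. But $\mathcal V_{\E_c}=0$, because the family is not constant. So $\theta_t(A)<0$, which proves the claim. It also shows that $L_1$ is positive on all curves in the general fibre. That fibre is a K3 surface, so $L_1$ is ample on it.

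Since $\omega_Y$ is trivial, the basepoint-free theorem for algebraic spaces \cite{LM} says that a relatively nef and big line bundle on $Y$ is relatively semiample. Applied to $L_1$ over $\PP^1$, it gives a birational contraction $Y\to Y_1$ to a projective variety. Applied to $L_2$ over $Y_1$ it gives $Y\to Y_2$, and applied to $L_3$ over $Y_2$ it gives $Y\to Y_3$. The variety $Y_3$ is projective, and by the claim no curve is contracted in it. So $Y$ is projective.
\end{proof}

This completes the proof of Theorem A.

\section{First example}\label{dp6}

Let $\Sigma\subset\PP^5$ be a smooth surface cut out scheme-theoretically by cubics. Let $B=\Bl_\Sigma\PP^5$, with exceptional divisor $E$, and let $\varphi$ be the morphism given by $|3h-E|$.

Two general members of this linear system meet in a smooth 3-fold $X$. The corresponding sections of $N_\Sigma^*(3)$ never vanish together, and are dependent at
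$$c_2(N_\Sigma^*(3))=6\deg\Sigma+K_\Sigma^2-c_2(\Sigma)$$
points. So $X\to X_0$ is a small resolution with this many exceptional curves. On a smooth cubic, $\Sigma^2=6\deg\Sigma+3h\cdot K_\Sigma+K_\Sigma^2-c_2(\Sigma)$.

Theorem A(1) therefore applies to the quartic scroll and the quintic del Pezzo surface, which have $d=14$. It also applies to the blow up of $\PP^2$ in ten general points, embedded by curves of degree 10 with ten triple points, which has $d=38$ \cite{Nu,RS}. We make no claim that $X$ and $Y$ fail to be birational in these cases.

To apply Theorem A(2) we need to control the singular members.

\begin{lem}\label{lefschetz}
Suppose that the scheme-theoretic fibres of $\varphi$ are points or lines. Suppose that the union $R$ of the lines has $\dim R\le3$ and $\dim(R\cap E)\le2$. Then each singular member of a general pencil of cubics through $\Sigma$ is smooth away from one ODP.
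\end{lem}

\begin{proof}
Write $\wt H\in|3h-E|$ for the divisor defined by a cubic $H$. It takes at least 5 conditions for $\wt H$ to be singular at a given point of $R$. It takes at least 4 for $\wt H\cap E$ to be singular at a given point of $R\cap E$. So neither happens in a general pencil.

Away from $R$ the map $\varphi$ is an embedding. By biduality, the dual varieties of $\varphi(B)$ and $\varphi(E)$ are distinct, and when either is a hypersurface its general point is a section with a single ODP. So, for each member of a general pencil, at most one of $\wt H$ and $\wt H\cap E$ is singular, and it has a single ODP.

It remains to consider a singular point of $H$ on $\Sigma$. Choose local coordinates $(x,y)$ there with $\Sigma=\{y=0\}$. The quadratic part of the equation is $x_1l_1(y)+x_2l_2(y)+q(y)$. The points of $E$ over the origin with $l_1=l_2=0$ are singular on $\wt H\cap E$. So there is just one, $l_1$ and $l_2$ are independent, and $H$ has no other singular point on $\Sigma$.

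Moreover $\wt H$ is then smooth. So $H$ is smooth off $\Sigma$, and $q\ne0$ at the point $l_1=l_2=0$. The quadratic part is therefore nondegenerate.
\end{proof}

For a plane $\varphi$ is an embedding, so Theorem A(2) gives a twisted equivalence for the first 3-fold of \cite{CT}.

\begin{proof}[Proof of Theorem B]
Let $\Sigma$ be the projection of a sextic del Pezzo surface from a general point of $\PP^6$. The 3-fold $X_0$, with its 36 nodes, was studied by Kapustka \cite{Ka}.

The surface $\Sigma$ is 2-normal \cite{AR}, so it lies on a pencil of quadrics and $\I_\Sigma$ is 3-regular. Thus $\I_\Sigma(3)$ is globally generated, with a linear presentation. It follows that $B$ is cut out by bilinear equations in the product of $\PP^5$ and the target of $\varphi$. So the scheme-theoretic fibres of $\varphi$ are linear subspaces of $\PP^5$.

A positive dimensional fibre which is not contained in $E$ meets $\Sigma$ in a cubic hypersurface. A plane cubic curve in $\Sigma$ would have degree 3 and self-intersection 3, contradicting the Hodge index theorem. So such a fibre is a trisecant line. It lies in the intersection of the two quadrics, which has dimension 3.

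A positive dimensional fibre inside $E$ maps isomorphically to one of the six lines $\ell\subset\Sigma$. As $\deg N^*_\Sigma(3)|_\ell=4$ is positive, $\varphi$ is generically finite on the 3-fold $E|_\ell$. So these fibres sweep out at most a surface, and Lemma \ref{lefschetz} applies.

These dimension bounds also show that $\varphi$ is semismall. The Lefschetz theorem of Goresky and MacPherson \cite[Part II, 1.1]{GM} then gives $H_i(X,\Z)\cong H_i(B,\Z)$ for $i\le2$. Hence $b_2(X)=2$ and $H^3(X,\Z)$ is torsion-free, so $\Br(X)=0$. The Euler characteristic of $X$ is $-144+2\cdot36=-72$, so $b_3(X)=78$.

By the global invariant cycle theorem, the invariant classes in $H^4(H_t,\Q)$ come from $H^4(\Bl_XB)=H^4(B)\oplus H^2(X)$. They are therefore spanned by $h^2$ and $\Sigma$. We have $\Sigma^2=18$, so these two classes span a lattice of discriminant 18. It is saturated, since discriminant 2 does not occur. Hence
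$$N=A_2\oplus\Z\tau,\qquad\tau^2=-6,$$
where $\tau$ corresponds to $\Sigma-2h^2$.

The vector $v=2\lambda_1+\lambda_2+\tau$ is isotropic with $e(v)=3$, and the quotient $(v^\perp\cap N)/v$ is generated by a class of square 2. So Theorem A(2) gives a dual fibration in K3 surfaces of degree 2, with $\alpha^3=1$ by \eqref{order}. We have $\alpha\ne1$, since $N$ has no vector of square $-2$ and so contains no hyperbolic plane.

The Brauer group is a birational invariant of smooth proper algebraic spaces, so $X$ and $Y$ are not birational.
\end{proof}

\section{Second example}\label{counter}

Fix a plane $P\subset\PP^5$. Projection from $P$ turns a cubic containing it into a family of quadric surfaces over $\PP^2$. This is described by a symmetric $4\times4$ matrix of forms of positive degrees \cite{Ku}.

Fix a point $u_0\in\PP^2$. Let $f$ be general among the cubics through $P$ whose matrix at $u_0$ is a multiple of a fixed general matrix of rank one. Let $g$ be a very general cubic through $P$, and consider the pencil $f+tg$.

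The proper transform of $\{f=0\}$ in $\Bl_P\PP^5$ is smooth apart from four nodes on the double plane over $u_0$. So by Bertini it meets the proper transform of $\{g=0\}$ in a smooth 3-fold $X$. The section of $N_P^*(3)$ defined by $f$ vanishes nowhere, so $X\to X_0$ is a small resolution.

By the choice of $g$, the lattice $N$ is the whole lattice of Hodge classes of the very general member. It has rank 3 and discriminant group $\Z/8$, and contains no hyperbolic plane.

Let $Y'$ be the double cover of $\PP^2\times\PP^1$ branched over the determinant of the matrix of $f+tg$. It has trivial canonical bundle. Its general fibre over $\PP^1$ is Kuznetsov's K3 surface of degree 2 \cite{Ku}, whose points define a primitive isotropic vector $v\in N$. We prove Theorem C by showing that a dual fibration would be a smooth model of $Y'$, and that no such model exists.

\begin{lem}
Any dual fibration $Y$ for $X$ is birational to $Y'$.
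\end{lem}

\begin{proof}
Let $v'\in N$ be the class of a point of $Y_t$. Suppose that $(v',N)=n\Z$, and let $\eta$ generate $(v'^\perp\cap N)/v'$. Then $n^2\eta^2=8$. As $N$ contains no hyperbolic plane, $n=2$ and $\eta^2=2$.

Complete $v',\eta$ to a basis by a vector $w$ with $(w,v')=2$. The number $(w,\eta)$ is odd, because $(\lambda_1,\lambda_2)$ is. Adding multiples of $\eta$ and $v'$ to $w$, we may assume that $(w,\eta)=1$ and $w^2\in\{0,2\}$. If $w^2=0$ then $w$ and $\eta$ span a hyperbolic plane, so $w^2=2$.

This determines the Gram matrix, so some isometry of $N$ takes $v$ to $v'$. The only isometries of the discriminant form on $\Z/8$ are $\pm1$. So ours extends to $\Lambda_t$, acting as $\pm1$ on $N^\perp$.

We obtain an isomorphism $v^\perp/v\cong v'^\perp/v'$ of variations of Hodge structure. After a change of sign it preserves the polarisations of degree 2. By the Torelli theorem, the two families of K3 surfaces are isomorphic over a dense open subset of $\PP^1$.
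\end{proof}

\begin{lem}
No smooth proper algebraic space with trivial canonical bundle is birational to $Y'$.
\end{lem}

\begin{proof}
Away from $(u_0,0)$ the matrix of $f+tg$ is transverse to the rank strata, so $Y'$ has only ODPs there. At $(u_0,0)$ we can split off a unit, leaving a symmetric $3\times3$ matrix whose linear part is general. So $Y'$ has the local equation
$$z^2=c(u_1,u_2,t)+\text{terms of higher order},$$
where $c$ is a cubic form defining a smooth plane curve $\Gamma$.

Blowing up this point produces a plane, and a curve of $A_1$ singularities along $\Gamma$. Blowing up that curve gives a resolution. Its exceptional divisors are the plane, with discrepancy 2, and a ruled surface over $\Gamma$, with discrepancy 1. They meet transversally along $\Gamma$.

Put $\mathbb L=xy$, and let $\gamma=(1-x)(1-y)$ be the Hodge-Deligne polynomial of $\Gamma$. The point contributes
$$\frac{\mathbb L^2+\mathbb L+1-\gamma}{\mathbb L^2+\mathbb L+1}+\frac{\gamma\,\mathbb L}{\mathbb L+1}+\frac{\gamma}{(\mathbb L+1)(\mathbb L^2+\mathbb L+1)}\ =\ 1+\frac{\gamma\,\mathbb L^2}{\mathbb L^2+\mathbb L+1}$$
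to Batyrev's stringy $E$-function \cite{Ba}. Each ODP contributes $\mathbb L+1$. So the stringy $E$-function of $Y'$ is not a polynomial.

This function can be computed from the divisor of the holomorphic 3-form, on any smooth proper model where that divisor has simple normal crossings. The models may be algebraic spaces, since weak factorisation holds for them \cite{AKMW}. On a smooth model with trivial canonical bundle, the result would be the Hodge-Deligne polynomial. So there is no such model.
\end{proof}

\end{document}
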